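\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{propletter}[thmletter]{Proposition}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem*{remark}{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\oX}{\overline X}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

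\title[Isolated $W\cO$--rational singularities]{On isolated quasi--$F$--pure $W\cO$--rational singularities in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that isolated normal singularities which are quasi--Gorenstein, quasi--$F$--pure and $W\cO$--rational are canonical, provided that the characteristic is odd or the dimension is even. In characteristic two we give counterexamples in every odd dimension at least three. The proof rests on a parity property of local cohomology. It uses neither resolution of singularities nor the minimal model program.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic zero, a Gorenstein singularity is rational exactly when it is canonical \cite{Elk}. In characteristic $p>0$, canonical singularities can fail to be Cohen--Macaulay. A more flexible notion of rationality is obtained by replacing the structure sheaf with the sheaf of Witt vectors and ignoring bounded $p$--torsion. This gives the \emph{$W\cO$--rational singularities} of Chatzistamatiou and R\"ulling \cite{CR}.

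Some information is lost in the process: a cone over a supersingular K3 surface is Gorenstein and $W\cO$--rational, but it is not canonical. Baudin, Patakfalvi, R\"osler and Zdanowicz showed that $F$--purity repairs this in low dimension \cite{BPRZ}. They proved that normal, quasi--Gorenstein, $F$--pure and $\bQ_p$--rational singularities are canonical in dimension three if $p\neq2$, and in dimension four if $p>5$ and log resolutions exist. They also proposed that the natural companion of $W\cO$--rationality is Yobuko's weaker condition of quasi--$F$--purity \cite{Yob1}. For cones over K3 surfaces, this condition allows every finite height, whereas $F$--purity allows only height one.

\begin{question}
Are normal, quasi--Gorenstein, quasi--$F$--pure and $W\cO$--rational singularities canonical?
\end{question}

In \cite[Introduction]{BPRZ} this is asked for threefolds with $p\ne2$. Our main result answers it for isolated singularities in every dimension and every characteristic.

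\begin{thmletter}\label{thmA}
Let $X$ be a normal, quasi--Gorenstein, quasi--$F$--pure $n$--fold with $W\cO$--rational singularities over a perfect field of characteristic $p$. Assume that $X$ is Cohen--Macaulay away from finitely many closed points. If $p\neq2$, or if $n$ is even, then $X$ has canonical singularities.
\end{thmletter}

\begin{propletter}\label{propB}
Let $n\geq3$ be odd. Over any algebraically closed field of characteristic $2$, there is an isolated normal $n$--fold singularity which is quasi--Gorenstein, $F$--pure and $W\cO$--rational, but not canonical.
\end{propletter}

\begin{remark}\leavevmode
\begin{itemize}
\item A normal threefold is always Cohen--Macaulay away from finitely many closed points. For $n\geq4$ this is a restriction, which we have not been able to remove. The case of a positive--dimensional non--Cohen--Macaulay locus is not settled here.

\item The difficulty lies at the points which are not Cohen--Macaulay, and such points do occur. For $p\geq5$, let $\bZ/p$ permute cyclically the coordinates of the torus $\{t_1\cdots t_p=1\}$. The only fixed point is the identity, and the logarithmic volume form is invariant. Hence the quotient has an isolated singularity and is quasi--Gorenstein and $F$--pure. It is $W\cO$--rational by \cite[Theorem 3]{CR}, and it has depth two at the singular point by \cite{Fog}.

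\item For Gorenstein rings, quasi--$F$--purity implies its iterated version, quasi--$F^\infty$--purity \cite[Theorem H]{KTTWYY}. The latter implies log canonicity for $\bQ$--Gorenstein rings \cite{STY}; see also \cite{Bau2}. Without Cohen--Macaulayness, the obstacle to iterating a quasi--$F$--splitting is Verschiebung torsion in top local cohomology. Most of our work goes into showing that this torsion vanishes.

\item For $n=3$, Proposition \ref{propB} is the example of the cone over a singular Enriques surface given in \cite{BPRZ}.
\end{itemize}
\end{remark}

\subsection{Strategy of proofs}

Let $A$ be the strict henselization of $X$ at a closed point, let $U$ be its punctured spectrum, and put $M^i=\varprojlim_r H^i_\fm(W_rA)$. A short argument reduces Theorem \ref{thmA} to the vanishing of the kernel $M^n[V]$ of the Verschiebung. We deduce from a vanishing theorem of Baudin \cite{Bau1} that $M^i$ has finite length for $i<n$. This gives
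\[
\ell(M^n[V])=(-1)^n\sum_{a=1}^{n-2}(-1)^a\,\ell\bigl(H^a(U,\cO_U)\bigr).
\]

\emph{The even--dimensional case.} The terms on the right cancel in pairs by duality. This is a local counterpart of the Euler characteristic argument for fourfolds in \cite{BPRZ}, with $U$ replacing the exceptional divisor of a dlt modification.

\emph{The odd--dimensional case.} Duality now only shows that $\ell(M^n[V])$ has the same parity as the length of the middle group $H=H^{(n-1)/2}(U,\cO_U)$. For $p\neq2$, we prove that $\ell(M^n[V])\leq1$ and that $H$ is a vector space over the residue field. Suppose that $A$ is not $F$--pure. The main point is that the kernel and the image of Frobenius on $H$ are then both isotropic for the cup product. So $\dim H$ is even, and $M^n[V]=0$. If $A$ is $F$--pure, we show instead that nonzero torsion would produce a $\bZ_p$--cover of $U$, which cannot exist.

\subsection{Notation and basic definitions}

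\begin{itemize}
\item A variety is an integral separated scheme of finite type over a perfect field $k$ of characteristic $p>0$. It is \emph{quasi--Gorenstein} if $\omega_X$ is invertible.

\item On Witt vectors, $F$ is the map induced by Frobenius, $V$ is the Verschiebung, and $[f]$ is the Teichm\"uller lift. We have
\[
FV=VF=p,\qquad aV(b)=V(F(a)b),\qquad F[f]=[f^p].
\]

\item For an $\bF_p$--algebra $A$ and $h\geq1$, the map $F$ induces a ring homomorphism
\[
\varphi_h\colon A\longrightarrow W_hA/p,\qquad f\longmapsto[f^p].
\]
An $F$--finite local ring $A$ is \emph{quasi--$F$--pure} if some $\varphi_h$ splits as a map of $A$--modules. A variety is quasi--$F$--pure if its local rings are. The property passes to strict henselizations, because $W_h$ and its Frobenius commute with \'etale base change.

\item We write $\ell$ for length, and $M[u]$ for the kernel of an operator $u$ on $M$.
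\end{itemize}

\section{Preliminaries}

\subsection{Witt vector local cohomology}\label{ss:local}

Let $(A,\fm)$ be the strict henselization of an $n$--dimensional variety at a closed point. It is $F$--finite, and it contains its algebraically closed residue field $\kappa$.

Choose parameters $f_1,\dots,f_n$. Let $\mathcal C$ be the extended \v Cech complex whose terms are the products of the rings $W(A[1/f_{i_1}\cdots f_{i_j}])$. It is a complex of $W(A)$--modules on which $F$ and $V$ act. The map $V$ is termwise injective, and $\mathcal C/V^r\mathcal C$ computes $H^*_\fm(W_rA)$. These groups are Artinian $W_rA$--modules, so they satisfy the Mittag--Leffler condition. Hence
\[
M^i:=H^i(\mathcal C)=\varprojlim_rH^i_\fm(W_rA).
\]
We obtain exact sequences
\begin{equation}\label{eq:UC}
0\longrightarrow M^i/V^rM^i\longrightarrow H^i_\fm(W_rA)\xrightarrow{\ \partial\ }M^{i+1}[V^r]\longrightarrow0,
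\end{equation}
where $\partial(ax)=F^r(a)\partial(x)$ for $a\in W(A)$. In particular, $M^i$ is $V$--adically separated and complete. The operators $F$ and $V$ are semilinear for automorphisms of $W(\kappa)$, so their kernels and images are $W(\kappa)$--modules. All lengths below are taken over $W(\kappa)$.

\begin{lemma}\label{lem:inj}
Assume that $A$ is quasi--$F$--pure. If $\xi\in M^i$ and $F\xi\in pM^i$, then $\xi\in VM^i$.
\end{lemma}

\begin{proof}
Let $\bar\xi$ be the image of $\xi$ in $H^i_\fm(A)$. Then $\varphi_h(\bar\xi)$ is the image of $F\xi$ in $H^i_\fm(W_hA/p)$, which is zero. Choosing $h$ such that $\varphi_h$ splits gives $\bar\xi=0$.
\end{proof}

The next lemma is a local variant of Nakkajima's finiteness theorem for proper quasi--$F$--split schemes \cite{Nak}.

\begin{lemma}\label{lem:finite}
Assume that $A$ is quasi--$F$--pure, that $H^i_\fm(A)$ has finite length, and that a power of $p$ kills $M^i$. Then $M^i$ has finite length.
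\end{lemma}

\begin{proof}
Put $M=M^i$. Since $M$ is $V$--complete and $M/VM$ has finite length, $M/FM$ is finitely generated over the skew power series ring $\kappa[[V]]$. Let $u$ be its rank. Then $V$ has finite--dimensional kernel and cokernel on $M/FM$, and its index $\dim\coker-\dim\ker$ equals $u$. This map factors as
\[
M/FM\xrightarrow{\ \alpha\ }M/pM\xrightarrow{\ \beta\ }M/FM,
\]
where $\alpha$ is induced by $V$ and $\beta$ is the projection. We have $\coker\alpha=M/VM$. By Lemma \ref{lem:inj}, $F$ identifies $M/VM$ with $\ker\beta=FM/pM$. Additivity of the index gives $u=-\dim\ker\alpha$, so $u=0$. Thus $M/FM$ and $M/pM$ have finite length. As a power of $p$ kills $M$, so does $M$.
\end{proof}

\subsection{Witt canonical sheaves}

Let $Y$ be a variety of dimension $n$. We write $\bD$ for Grothendieck duality on $W_rY$ relative to $W_r(k)$, and $W_r\omega_Y=\mathcal H^{-n}\bD(W_r\cO_Y)$; see \cite[Section 4]{CR} or \cite[Section 2.2]{Bau1}. The duals of the restriction, of $V$ and of $F$ are commuting maps
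\[
\iota\colon W_r\omega\to W_{r+1}\omega,\qquad
V^\vee\colon W_{r+1}\omega\to F_*W_r\omega,\qquad
C\colon F_*W_r\omega\to W_r\omega .
\]
They are compatible with \'etale base change and satisfy $p=\iota\, C\,V^\vee$. On the Cohen--Macaulay locus, $\bD(W_r\cO)=W_r\omega[n]$, and there are exact sequences
\begin{equation}\label{eq:omega}
0\longrightarrow W_s\omega\xrightarrow{\ \iota^t\ }W_{s+t}\omega\xrightarrow{(V^\vee)^s}F^s_*W_t\omega\longrightarrow0 .
\end{equation}

If $D$ is a Cartier divisor with local equation $t$, then $W_r\cO(-D)$ denotes the invertible $W_r\cO$--module generated by $[t]$. Twists of $W_r\cO$--modules are taken in this sense. We need a form of Serre vanishing which is uniform in $r$.

\begin{lemma}\label{lem:serre}
Let $f\colon Y\to\oX$ be a morphism of projective varieties with $Y$ smooth, and let $H$ be an ample Cartier divisor on $\oX$. Put $\cA^b_r=R^bf_*W_r\omega_Y$. There is an $m_0$ such that $H^a(\oX,\cA^b_r(mH))=0$ for all $a>0$, all $m\geq m_0$, and all $b$ and $r$.
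\end{lemma}

\begin{proof}
Set
\[
B^b_t=\ker\bigl(\iota^t\colon\cA^b_1\to\cA^b_{t+1}\bigr),\qquad
Z^b_s=\im\bigl((V^\vee)^s\colon\cA^b_{s+1}\to F^s_*\cA^b_1\bigr).
\]
The $B^b_t$ form ascending chains of coherent subsheaves. So there is a $t_0$ such that they are constant for $t\geq t_0$ and all $b$.

We claim that $Z^b_s=Z^b_{s+1}$, as abelian subsheaves of $\cA^b_1$, for $s\geq t_0$. Let $\delta_s\colon\cA^b_1\to\cA^{b+1}_s$ be the boundary map of \eqref{eq:omega} with $t=1$. Then $Z_s^b=\ker\delta_s$ and $V^\vee\delta_{s+1}=\delta_s$. For a local section $z$ of $Z^b_s$, we can therefore write $\delta_{s+1}z=\iota^sy$ locally, with $y\in\cA^{b+1}_1$. Since $\iota\delta_{s+1}=0$, we have $y\in B^{b+1}_{s+1}=B^{b+1}_s$. Hence $\delta_{s+1}z=0$, which proves the claim.

Filter $\cA^b_r$ by the images of the $\cA^b_s$, for $s\leq r$. By \eqref{eq:omega}, the graded pieces are the sheaves $Z^b_s/F^s_*B^b_{r-s-1}$ with $0\leq s<r$. By the claim, each of them has the form $F^e_*\mathcal N$, where $\mathcal N$ belongs to a finite set of coherent $\cO_{\oX}$--modules independent of $r$. Since $(F^e_*\mathcal N)(mH)=F^e_*(\mathcal N(p^emH))$, we conclude by Serre vanishing.
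\end{proof}

\subsection{$W\cO$--rational singularities}

A normal variety $X$ is \emph{$W\cO$--rational} if, for every quasi--resolution $g\colon Z\to X$, a power of $p$ kills the cohomology sheaves of the cone of $W\cO_X\to Rg_*W\cO_Z$ \cite[Definition 4.4.4]{CR}. It suffices to check this on one quasi--resolution, so the property is local on $X$. It implies that a power of $p$ independent of $r$ kills the cohomology sheaves of the cone of $W_r\cO_X\to Rg_*W_r\cO_Z$. For both facts see \cite[Remark 2.16]{BBP}.

We only use quasi--resolutions of the following form. By de Jong \cite[Theorem 5.13 and Corollary 5.15]{dJ}, a quasi--projective variety $X$ has a \emph{smooth Galois alteration}. This is a projective, surjective, generically finite morphism $Y\to X$ from a smooth variety, together with a finite group $\Gamma$ of $X$--automorphisms of $Y$, such that $k(Y)^\Gamma$ is purely inseparable over $k(X)$. Then $Y/\Gamma\to X$ is a quasi--resolution.

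\begin{lemma}\label{lem:retract}
Let $X$ be quasi--projective and $W\cO$--rational. Let $f\colon Y\to X$ be a smooth Galois alteration, or a projective birational morphism of varieties. There are an integer $N$ and morphisms $\tau_r\colon Rf_*W_r\cO_Y\to W_r\cO_X$ in $D(W_r\cO_X)$ such that $\tau_r\circ f^*=p^N$ for all $r$.
\end{lemma}

\begin{proof}
In the first case, let $g\colon Z=Y/\Gamma\to X$. The cone of $W_r\cO_X\to Rg_*W_r\cO_Z$ has bounded amplitude. Hence a fixed power of $p$ kills it as an object of the derived category, and that multiple of the identity of $W_r\cO_X$ factors through $Rg_*W_r\cO_Z$. Now compose with the trace $\sum_{\gamma\in\Gamma}\gamma$ from $Y$ to $Z$, and divide by the prime--to--$p$ part of $|\Gamma|$. The second case follows, since a smooth Galois alteration of $Y$ is also one of $X$.
\end{proof}

We will use the following result. Here $WI\subseteq W\cO_Y$ is the ideal of Witt vectors all of whose components lie in $I$.

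\begin{theorem}[{\cite[Theorem B]{Bau1}}]\label{thm:baudin}
Let $Y$ be a smooth proper variety over a perfect field, and let $I$ be the ideal of an effective, big and semi--ample divisor. Then a power of $p$ kills $H^i(Y,WI)$ for every $i<\dim Y$.
\end{theorem}

Baudin deduces a uniform Grauert--Riemenschneider theorem from it, in dimension at most three and for resolutions of projective varieties with isolated singularities \cite[Theorem A]{Bau1}. We need a variant that does not involve a resolution.

\begin{proposition}\label{prop:WCM}
Let $X$ be a $W\cO$--rational $n$--fold, and let $A$ be its strict henselization at a closed point $x$. If $i<n$ and $H^i_\fm(A)$ has finite length, then a power of $p$ kills $M^i$.
\end{proposition}

\begin{proof}
It suffices to treat $\varprojlim_rH^i_x(W_r\cO_X)$. Indeed, its image in $H^i_x(W_r\cO_X)$ is the image of $H^i_x(W_{r'}\cO_X)$ for $r'\gg r$, and the formation of the latter image commutes with strict henselization.

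We may assume that $X=\oX\setminus H$, where $\oX$ is projective and $H$ is an effective ample Cartier divisor. Take a smooth Galois alteration $f\colon Y\to\oX$. Fix $m\geq\max(m_0,1)$, with $m_0$ as in Lemma \ref{lem:serre}. Put $D=mf^*H$, $I=\cO_Y(-D)$ and $E=f^{-1}(x)$. Since $E$ misses $D$, there is a natural map $H^i_E(Y,W_r\cO_Y)\to H^i(Y,W_rI)$.

\smallskip
\emph{Claim.} Let $\zeta$ lie in the kernel of this map, and let $\lambda$ be a section of $R^{n-i}f_*W_r\omega_Y$ supported at $x$. Then the local duality pairing $\langle\lambda,\zeta\rangle$ is zero.
\smallskip

Consider the coherent $W_r\cO_Y$--modules
\[
\cG=\bigoplus_{j=0}^{r-1}F^j_*\bigl(W_{r-j}\cO_Y(-D)\bigr),\qquad
\cG'=\bigoplus_{j=1}^{r-1}F^j_*\bigl(W_{r-j}\cO_Y(-pD)\bigr).
\]
There is an exact sequence
\begin{equation}\label{eq:res}
0\longrightarrow\cG'\longrightarrow\cG\longrightarrow W_rI\longrightarrow0 .
\end{equation}
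The second map is $(y_j)\mapsto\sum V^jy_j$. The first sends a section $y$ of the $j$--th summand to $Vy$ in position $j-1$ and $-y$ in position $j$. Surjectivity follows by writing a Witt vector as $\sum V^j[a_j]$. The rest of the exactness is checked one position at a time, using that $V$ is injective and that
\[
W_s\cO_Y(-D)\cap\im V=V\bigl(W_{s-1}\cO_Y(-pD)\bigr).
\]

By Lemma \ref{lem:serre}, the cohomology sheaves of $Rf_*\bD\cG$ and $Rf_*\bD\cG'$ have no higher cohomology. Hence the dual of $H^i(Y,\cG)$ is $H^0(\oX,R^{-i}f_*\bD\cG)$, and likewise for $\cG'$. Being supported at $x$, the section $\lambda$ is also a global section of $R^{-i}f_*\bD(W_rI)$. By \eqref{eq:res}, it defines a functional on $H^i(Y,\cG)$ that vanishes on the image of $H^i(Y,\cG')$.

View $\zeta$ as a class with supports in $E$ and coefficients in the summand $j=0$ of $\cG$. The functional takes the value $\langle\lambda,\zeta\rangle$ on its image in $H^i(Y,\cG)$. That image dies in $H^i(Y,W_rI)$, so it comes from $H^i(Y,\cG')$. This proves the claim.

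Now let $(\xi_r)\in\varprojlim H^i_x(W_r\cO_X)$. By Theorem \ref{thm:baudin}, some $p^{N'}$ kills $H^i(Y,WI)=\varprojlim H^i(Y,W_rI)$. So the claim applies to $\zeta=p^{N'}f^*\xi_r$. The module $H^i_x(W_r\cO_X)$ has finite length, by induction on $r$. Therefore every functional $\mu$ on it is given by a section of $\mathcal H^{-i}\bD(W_r\cO_X)$ supported at $x$. Let $\tau_r$ and $N$ be as in Lemma \ref{lem:retract}. Then $\lambda=\bD(\tau_r)(\mu)$ is again supported at $x$, and
\[
0=\langle\lambda,p^{N'}f^*\xi_r\rangle=\langle\mu,p^{N+N'}\xi_r\rangle .
\]
Thus $p^{N+N'}\xi_r=0$ for every $r$.
\end{proof}

\section{The case of injective Verschiebung}

This section needs no assumption on $p$ or on the non--Cohen--Macaulay locus. The first step of the proof is known for Cohen--Macaulay rings; compare \cite[Theorem H]{KTTWYY} and \cite[Theorem B]{KTY}.

\begin{proposition}\label{prop:Vinj}
Let $X$ be a normal, quasi--Gorenstein, quasi--$F$--pure and $W\cO$--rational $n$--fold. If $M^n[V]=0$ at every closed point, then $X$ has canonical singularities.
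\end{proposition}

\begin{proof}
We first show that $M^n$ has no $p$--torsion. If $F\xi=0$, then $\xi=V\xi'$ by Lemma \ref{lem:inj}. As $VF\xi'=0$, we get $F\xi'=0$. So $M^n[F]\subseteq V(M^n[F])$, and separatedness gives $M^n[F]=0$. Hence $p=FV$ is injective.

We may assume that $X$ is affine. Let $\pi\colon X'\to X$ be projective and birational, with $X'$ normal. Fix a closed point, base change to its strict henselization $A$, and put
\[
K_r=\ker\bigl(H^n_\fm(W_rA)\to H^n_\fm(R\pi_*W_r\cO_{X'})\bigr),\qquad
\mathcal E_r=\tau_{\geq1}R\pi_*W_r\cO_{X'}.
\]
Then $K_r$ is the image of $H^{n-1}_\fm(\mathcal E_r)$. For $j\geq1$, the sheaf $\mathcal H^j(\mathcal E_r)$ is supported on the locus where the fibres of $\pi$ have dimension at least $j$. This locus has dimension at most $n-1-j$, so $H^n_\fm(\mathcal E_r)=0$. The triangles $F^r_*\mathcal E_1\to\mathcal E_{r+1}\to\mathcal E_r$ now show that $K_{r+1}\to K_r$ is surjective.

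By Lemma \ref{lem:retract}, a fixed power of $p$ kills all the $K_r$. Hence the submodule $\varprojlim K_r$ of $M^n$ is zero. It surjects onto $K_1$, so $K_1=0$. By local duality at all closed points, $\pi_*\omega_{X'}=\omega_X$. Thus a local generator of $\omega_X$ is regular on $X'$, which means that all discrepancies on $X'$ are nonnegative.
\end{proof}

By \eqref{eq:UC}, $M^n[V]$ is a quotient of $H^{n-1}_\fm(A)$. In particular, it vanishes at Cohen--Macaulay points.

\section{The case of even dimension}

In this section and the next, we work in the following situation.

\begin{setting}\label{set}
The ring $A$ is as in Section \ref{ss:local}, with $n\geq3$. It is normal, quasi--Gorenstein and quasi--$F$--pure. Its punctured spectrum $U$ is Cohen--Macaulay, and a power of $p$ kills $M^i$ for every $i<n$.
\end{setting}

In this setting, $H^i_\fm(A)$ has finite length for $i<n$ and vanishes for $i\leq1$. We have $H^a(U,\cO_U)=H^{a+1}_\fm(A)$ for $a\geq1$. The module $H^n_\fm(A)$ is the injective hull of $\kappa$, and we fix a generator $s$ of its socle. The following form of local duality is standard.

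\begin{lemma}\label{lem:dual}
Let $a,b\geq1$ with $a+b=n-1$. The cup product
\[
H^a(U,\cO_U)\times H^b(U,\cO_U)\longrightarrow H^{n-1}(U,\cO_U)=H^n_\fm(A)
\]
identifies each factor with the Matlis dual of the other.
\end{lemma}

\begin{proof}
Let $K=\omega_A^\bullet[-n]$. A generator of $\omega_A$ gives a map $A\to K$ which is an isomorphism over $U$. The local cohomology of $K$ is concentrated in degree $n$, and its cohomology lies in degrees at most $n-2$. Hence
\[
H^a(K)=H^a(U,\cO_U),\qquad H^{n-1}(U,\cO_U)=H^n_\fm(K).
\]
An element $\alpha\in H^a(K)=\Hom(A,K[a])$ induces a map $H^{b+1}_\fm(A)\to H^n_\fm(K)$. By local duality, this identifies the finite length module $H^a(K)$ with the Matlis dual of $H^{b+1}_\fm(A)$. Under the identifications above, the induced map is the cup product with $\alpha|_U$, up to sign.
\end{proof}

\begin{proposition}\label{prop:euler}
If $n$ is even, then $M^n[V]=0$. If $n$ is odd, then
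\[
\ell(M^n[V])\equiv\ell\bigl(H^{(n-1)/2}(U,\cO_U)\bigr)\pmod2 .
\]
\end{proposition}

\begin{proof}
For $i<n$, the module $M^i$ has finite length by Lemma \ref{lem:finite}, so $\ell(M^i/VM^i)=\ell(M^i[V])$. Take the alternating sum of the sequences \eqref{eq:UC} for $r=1$ and $i<n$. This gives
\[
\sum_{a=1}^{n-2}(-1)^a\,\ell\bigl(H^a(U,\cO_U)\bigr)=(-1)^n\ell(M^n[V]).
\]
By Lemma \ref{lem:dual}, the groups of degree $a$ and $n-1-a$ have the same length. If $n$ is even, they appear with opposite signs. If $n$ is odd, they cancel modulo $2$, except in the middle degree.
\end{proof}

\section{The case of odd dimension}

We keep Setting \ref{set}. Until Section \ref{ss:proof}, we assume that $p\neq2$.

\subsection{Bounding the torsion}

\begin{lemma}\label{lem:radical}
Let $P\subseteq M^i$ be the submodule of elements killed by some power of $p$. Then $P/VP$ is an $A$--submodule of $H^i_\fm(A)$, and its annihilator is a radical ideal. If $g$ lies in this annihilator, then $[g^2]P=0$.
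\end{lemma}

\begin{proof}
The $W(A)$--module $P$ is stable under $F$ and $V$. If $V\xi\in P$, then $p\xi=FV\xi\in P$, so $\xi\in P$. Hence $P\cap VM^i=VP$, which gives the first assertion.

Suppose that $g^2$ kills $P/VP$. Then $[g^2]P\subseteq VP$. Since $p\geq3$, we get
\[
[g^3]P\subseteq[g]VP=V([g^p]P)\subseteq V([g^3]P).
\]
By separatedness, $[g^3]P=0$. For $\xi\in P$ we then have $F([g]\xi)=[g^p]F\xi=0$, so $[g]\xi\in VP$ by Lemma \ref{lem:inj}. Thus $g$ kills $P/VP$, and the annihilator is radical. Finally, $[g^2]P\subseteq[g]VP=V([g^p]P)=0$.
\end{proof}

\begin{proposition}\label{prop:socle}
Let $T\subseteq M^n$ be the subgroup of elements killed by some power of $V$.
\begin{enumerate}
\item For $g\in\fm$, the element $[g^2]$ kills $T$, and it kills $M^i$ for all $i<n$.
\item The group $T/VT$ embeds in the socle $\kappa s$ of $H^n_\fm(A)$, and $\ell(M^n[V])\leq1$.
\end{enumerate}
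\end{proposition}

\begin{proof}
For $i<n$, the module $M^i$ is $p$--power torsion and $M^i/VM^i$ has finite length. So the assertion about $M^i$ follows from Lemma \ref{lem:radical}.

Put $M=M^n$. By \eqref{eq:UC}, $M[V]$ has finite length. By separatedness, $M[V]\cap V^aM=0$ for some $a$, and therefore $T=M[V^a]$. Thus $T$ is the image of $H^{n-1}_\fm(W_aA)$ under the semilinear map $\partial$. It follows that $T$ has finite length, and that each $g\in\fm$ has a power $f$ with $[f]T=0$.

Let $P\supseteq T$ be the $p$--power torsion of $M$. We show in three steps that $[f^3]P=0$.

First, $[f]$ kills $M[F]$. Indeed, let $F\xi=0$, and write $\xi=V\xi'$ by Lemma \ref{lem:inj}. Then $F\xi'\in M[V]$, so $F([f]\xi')=[f^p]F\xi'=0$. Hence
\[
[f]\xi=V\bigl([f^{p-1}]\cdot[f]\xi'\bigr)\in V\bigl([f]M[F]\bigr).
\]
By separatedness, $[f]M[F]=0$.

Second, $[f^2]$ kills $M[F^e]$ for every $e$. Indeed, let $F^e\xi=0$. By induction on $e$, we have $F([f]\xi)=[f^p]F\xi=0$. The first step then gives $[f^2]\xi=0$.

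Third, let $p^e\xi=0$. Then $F^e\xi\in T$, so $F^e([f]\xi)=0$. The second step gives $[f^3]\xi=0$.

So every element of $\fm$ is nilpotent on $P/VP$. By Lemma \ref{lem:radical}, $P/VP\subseteq\kappa s$ and $[g^2]P=0$ for all $g\in\fm$. This proves (1). Since $T\cap VM=VT$, the group $T/VT$ embeds in $P/VP$. As $T$ has finite length, $\ell(M[V])=\ell(T[V])=\ell(T/VT)\leq1$.
\end{proof}

For $F$--pure rings the next statement is classical; see \cite{GO}, and \cite{Ma} for $F$--injective rings.

\begin{lemma}\label{lem:vector}
For $i<n$, we have $\fm\cdot H^i_\fm(A)=0$.
\end{lemma}

\begin{proof}
Since $H^i_\fm(A)$ has finite length, it is enough to show that an element $g\in\fm$ kills it whenever $g^2$ does. Let $a\in H^i_\fm(A)$. Lift a \v Cech cocycle representing $a$ to a cochain $\alpha\in\mathcal C^i$. Then $d\alpha=V\gamma$, where $\gamma$ is a cocycle whose class lies in $M^{i+1}[V]$. By Proposition \ref{prop:socle}, $[g^2]\gamma=d\varepsilon$ for some $\varepsilon\in\mathcal C^i$. Put
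\[
\beta=[g]\alpha-V([g^{p-2}]\varepsilon),\qquad
\zeta=[g^2]F\alpha-VF\varepsilon .
\]
Both are cocycles, because
\[
d\beta=V([g^p]\gamma)-V([g^p]\gamma)=0,\qquad
d\zeta=V([g^{2p}]F\gamma)-V([g^{2p}]F\gamma)=0 .
\]
Moreover, $F\beta=[g^{p-2}]\zeta$. We use the same letters for their classes in $M^i$.

The image of $\zeta$ in $H^i_\fm(A)$ is $g^2F(a)=0$, so $\zeta=V\zeta'$ with $\zeta'\in M^i$. As $p(p-2)\geq2$, Proposition \ref{prop:socle} gives
\[
F\beta=V([g^{p(p-2)}]\zeta')=0 .
\]
By Lemma \ref{lem:inj}, the image of $\beta$ in $H^i_\fm(A)$ is zero. This image is $ga$.
\end{proof}

\subsection{Singularities that are not $F$--pure}

The ring $A$ is $F$--pure exactly when $F(s)\neq0$. In the other case we use that $W_h\cO/p$ is a square--zero extension of $\cO$. For related constraints on quasi--$F$--split products and abelian varieties, see \cite{Yob2}.

\begin{proposition}\label{prop:nonpure}
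Assume that $n$ is odd and that $F(s)=0$. Then $M^n[V]=0$.
\end{proposition}

\begin{proof}
Put $m=(n-1)/2$ and $H=H^m(U,\cO_U)$. By Lemma \ref{lem:vector}, $H$ is killed by $\fm$. By Lemma \ref{lem:dual}, the cup product is then a nondegenerate $\kappa$--bilinear form $H\times H\to\kappa s$. As $\kappa$ is perfect, the kernel and the image of $F\colon H\to H$ are subspaces whose dimensions add up to $\dim H$. We show that both are totally isotropic.

For $a,b\in H$, the product $a\cup b$ lies in $\kappa s$. So $F(a)\cup F(b)=F(a\cup b)=0$, and $\im F$ is totally isotropic.

Now choose $h$ such that $\varphi_h$ splits. Put $\mathcal Q=W_h\cO_U/p$, and let $J$ be the kernel of the restriction $\mathcal Q\to\cO_U$. We have $J^2=0$, because $V(x)V(y)=pV(xy)$. The composite of $\varphi_h\colon\cO_U\to\mathcal Q$ with the restriction is Frobenius. So if $F(a)=F(b)=0$, then $\varphi_h(a)$ and $\varphi_h(b)$ both come from $H^m(U,J)$. Since $\varphi_h$ is a ring homomorphism,
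\[
\varphi_h(a\cup b)=\varphi_h(a)\cup\varphi_h(b)=0 .
\]
As $\varphi_h$ splits, $a\cup b=0$. So $\ker F$ is totally isotropic as well.

Each of the two subspaces therefore has dimension at most $\frac12\dim H$. Both inequalities must be equalities, so $\dim H$ is even. By Proposition \ref{prop:euler}, $\ell(M^n[V])$ is even. By Proposition \ref{prop:socle}, it is at most $1$. Hence it is zero.
\end{proof}

\subsection{$F$--pure singularities}

Here we construct a character of $\pi_1(U)$, modelled on the orientation character of a Poincar\'e duality group.

\begin{proposition}\label{prop:pure}
Assume that $F(s)\neq0$. Then $M^n[V]=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: there is a generator $\eta$ of $\omega_A$ with $C\eta=\eta$.} The kernel of $F$ on $H^n_\fm(A)$ is a submodule that misses the socle, so it is zero. Dually, $C$ is surjective on $\omega_A$. Take a generator $\theta_0$, and take $\theta_1$ with $C\theta_1=\theta_0$. For general $c\in\kappa$, both $\theta=\theta_1+c^p\theta_0$ and $C\theta=\theta_0+c\,C\theta_0$ are generators. Write $C\theta=u\theta$, and choose $v\in A$ with $v^{p-1}=u$. Then $\eta=v^p\theta$ works.

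\smallskip
We now work on the \'etale site of $U$. The formula $(1-C)(y^p\eta)=(y^p-y)\eta$ shows that $1-C$ is surjective on the sheaf $\omega_U$, and also on $H^0(U,\omega_U)=\omega_A$. Let $\nu_r$ be the kernel of $1-C$ on $W_r\omega_U$. Since $U$ is Cohen--Macaulay, \eqref{eq:omega} and the snake lemma give exact sequences
\[
0\longrightarrow\nu_1\xrightarrow{\ \iota^r\ }\nu_{r+1}\xrightarrow{\ V^\vee\ }\nu_r\longrightarrow0 .
\]
On $\nu_{r+1}$ we have $p^r=\iota^r(V^\vee)^r$.

\smallskip
\emph{Step 2: $H^1(U,\nu_1/\bF_p\eta)=0$.} Identify $\omega_U$ with $\cO_U$ by means of $\eta$, so that $CF=\mathrm{id}$. On the finite--dimensional space $H=H^1(U,\cO_U)$, the maps $F$ and $C$ are then inverse to each other. Both $1-F$ and $1-C$ are surjective on $A$, so
\[
H^1(U,\bF_p)=H^{F=1}=H^{C=1}=H^1(U,\nu_1).
\]
As $\kappa$ is algebraically closed, $1-F$ is surjective on $H$. Hence $H^2(U,\bF_p)\to H^2(U,\cO_U)$ is injective. This map factors through $H^2(U,\nu_1)$. The assertion now follows from the long exact sequence of $\bF_p\eta\subseteq\nu_1$.

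\smallskip
\emph{Step 3: there are subsheaves $L_r\subseteq\nu_r$, locally free of rank one over $\bZ/p^r$, with $L_1=\bF_p\eta$ and $V^\vee L_{r+1}=L_r$.} Suppose that $L_r$ is given. Call a local section $l$ of $\nu_{r+1}$ admissible if $V^\vee l\in L_r$ and $(V^\vee)^rl=\eta$. Admissible sections exist locally. Such a section satisfies $p^rl=\iota^r\eta$, so it generates a free $\bZ/p^{r+1}$--module $\langle l\rangle$ which maps onto $L_r$.

Let $\mathcal T$ be the sheaf of subsheaves of $\nu_{r+1}$ that are locally of this form. The admissible generators of $\langle l\rangle$ are the sections $cl$ with $c\equiv1\pmod p$. Therefore the rule
\[
e\cdot\langle l\rangle=\langle l+\iota^re\rangle
\]
defines an action of $\nu_1$ on $\mathcal T$. Locally, any two admissible sections can be rescaled to have the same image in $L_r$, so the action is transitive. The stabilizer is $\bF_p\eta$, because $\langle l\rangle\cap\iota^r\nu_1=\bF_p\cdot\iota^r\eta$. Thus $\mathcal T$ is a torsor under $\nu_1/\bF_p\eta$. By Step 2 it has a global section, which is the required $L_{r+1}$.

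\smallskip
\emph{Step 4: conclusion.} The system $(L_r)$ defines a continuous character
\[
\pi_1(U)\longrightarrow1+p\bZ_p\cong\bZ_p,
\]
where the isomorphism uses $p\neq2$. Since $1-F$ is surjective on $W_rA$, the Artin--Schreier--Witt sequences embed $\Hom_{\mathrm{cont}}(\pi_1(U),\bZ_p)$ in $\varprojlim H^1(U,W_r\cO_U)=M^2$. The first group is torsion--free and $M^2$ is torsion, so the character is trivial. Hence every $L_r$ is constant.

Thus for each $r$ we have $\eta=(V^\vee)^r\eta_{r+1}$ for some $\eta_{r+1}\in H^0(U,W_{r+1}\omega_U)=W_{r+1}\omega_A$. Under local duality, the generator $\eta$ pairs nontrivially with $s$. So $\eta_{r+1}$ pairs nontrivially with $V^rs$, and $V^rs\neq0$ in $H^n_\fm(W_{r+1}A)$ for every $r$.

If $M^n[V]$ were nonzero, Proposition \ref{prop:socle} would give a lift of $s$ to $M^n$ that is killed by a power of $V$. This is a contradiction.
\end{proof}

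\subsection{The proof}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop:Vinj}, it is enough to show that $M^n[V]=0$ at every closed point. This holds at Cohen--Macaulay points. At any other closed point we have $n\geq3$, and the punctured spectrum is Cohen--Macaulay. So $H^i_\fm(A)$ has finite length for $i<n$, and Proposition \ref{prop:WCM} places us in Setting \ref{set}. If $n$ is even, apply Proposition \ref{prop:euler}. If $n$ is odd, then $p\neq2$, and one of Propositions \ref{prop:nonpure} and \ref{prop:pure} applies.
\end{proof}

\section{Counterexamples in characteristic two}

We take cones over quotients of Godeaux--Serre type. For $n=3$, these quotients are Enriques surfaces.

\begin{proof}[Proof of Proposition \ref{propB}]
Let $G=\bZ/2$ act on $\mathbb P^{2n-1}$, with coordinates $x_1,\dots,x_n,x'_1,\dots,x'_n$, by exchanging $x_i$ and $x'_i$. Put $a_i=x_i+x'_i$. The fixed locus is $\{a_1=\dots=a_n=0\}$. The quadrics
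\[
a_ia_j,\qquad x_ix'_i,\qquad x_ia_j+x_ja_i
\]
are invariant. On the chart $a_1=1$, they include the functions $1$, $a_j$, $x_1^2+x_1$ and $x_1a_j+x_j$ for $j\geq2$. The differentials of these functions generate the cotangent sheaf. By symmetry, the invariant quadrics define an unramified morphism on the complement of the fixed locus.

Let $S'$ be the intersection of $n$ general invariant quadrics $Q_1,\dots,Q_n$. It misses the fixed locus, since this is an open condition that holds for $Q_i=x_ix'_i$. By Bertini's theorem for unramified morphisms \cite[Th\'eor\`eme 6.3]{Jou}, $S'$ is smooth of even dimension $d=n-1$. It has trivial canonical bundle, and $H^i(S',\cO_{S'})=0$ for $0<i<d$.

Frobenius acts on the line $H^d(S',\cO_{S'})$ through the coefficient of $\prod_i x_ix'_i$ in $\prod_iQ_i$. This coefficient is nonzero for $Q_i=x_ix'_i$, hence also for our general choice. Dually, the Cartier operator is nonzero on $H^0(S',\omega_{S'})$. In characteristic $2$, the group $G$ acts trivially on this line. So the smooth projective variety $S=S'/G$ has trivial canonical bundle and is globally $F$--split. Moreover, $\chi(S,\cO_S)=\frac12\chi(S',\cO_{S'})=1$.

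As $S$ is $F$--split, $F$ is bijective on $H^*(S,\cO_S)$, and hence on $H^*(S,W\cO_S)$. So $V=pF^{-1}$ there, and the groups $H^i(S,W\cO_S)$ are finitely generated over $W(k)$. The long exact sequence of $V$ gives
\[
\sum_i(-1)^i\operatorname{rank}H^i(S,W\cO_S)=\chi(S,\cO_S)=1 .
\]
The term with $i=0$ equals $1$. For $0<i<d$, we have $H^i(S',W\cO_{S'})=0$, so the trace shows that $2$ kills $H^i(S,W\cO_S)$. Therefore $H^d(S,W\cO_S)$ has rank zero as well.

Let $L$ be an ample line bundle on $S$, and put $X=\Spec\bigoplus_{m\geq0}H^0(S,L^m)$. This is a normal $n$--fold with an isolated singularity. It has a resolution which is an isomorphism away from the vertex, with exceptional fibre $S$. Since $\omega_S\cong\cO_S$, the variety $X$ is quasi--Gorenstein and $S$ has discrepancy $-1$. So $X$ is not canonical. It is $F$--pure by \cite[Proposition 5.3]{SS}. Finally, a normal isolated singularity with such a resolution is $W\cO$--rational if and only if the higher Witt vector cohomology of the exceptional fibre is torsion \cite[Introduction, criterion (2)]{CR}. Hence $X$ is $W\cO$--rational.
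\end{proof}

\end{document}
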